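\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\D}{\mathrm{D}}
\newcommand{\can}{\mathrm{can}}

\title{Tilting Sheaves for Transversal Chains of Flips\\ and Framed Kronecker Moduli Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct tilting sheaves on varieties obtained by an arbitrary number of standard flips, provided that the centres satisfy a transversality condition of Morse--Smale type. We verify the condition for framed moduli spaces of star quivers with a two-dimensional central vertex. In particular, the natural $\PP^1$-bundle over every fine Kronecker moduli space of dimension vector $(2,e)$ is derived equivalent to a finite-dimensional algebra. The same holds for anticanonical quotients of many flag varieties by a one-dimensional torus.
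\end{abstract}

\tableofcontents

\section{Introduction}

We work over $\mathbb C$. A coherent sheaf $T$ on a smooth projective variety $X$ is \emph{tilting} if $\Ext^{>0}(T,T)=0$ and $T$ generates $\D^b(X)$ as a thick subcategory. It identifies $\D^b(X)$ with the derived category of the finite-dimensional algebra $\mathrm{End}(T)$. A conjecture of Schofield, recorded in \cite{Hille} and discussed in \cite{BBFPR}, predicts that a fine moduli space of an acyclic quiver with the canonical stability has a tilting object containing the universal bundles.

Makarova and Meng \cite{MM} found a full strong exceptional collection on the moduli space $Y$ of the $3$-Kronecker quiver with dimension vector $(2,3)$. One of their main tools is the framed moduli space $\PP_Y(\mathcal U_1)$, which is a single blow-up of $\PP^7$. For larger dimension vectors $(2,e)$, this blow-up is replaced by a chain of flips. Each flip gives a semiorthogonal decomposition, but such a decomposition does not control the higher Ext groups between its components. We show how to obtain this control for the whole chain.

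\begin{thm}\label{thm:quiver}
Let $Q$ have vertices $0,1,\dots,s$, with $n\geq1$ arrows $0\to1$ and $m_i\geq1$ arrows $1\to i$ for each $i\geq2$. Let $\underline d=(1,2,e_2,\dots,e_s)$. Suppose that semistability and stability agree for the canonical stability parameter, and that the moduli space $X$ is nonempty. Then $X$ has a torsion-free tilting sheaf and a full exceptional collection of sheaves.

In particular, this holds for $X=\PP_Y(\mathcal U_1)$, where $Y$ is any nonempty moduli space of the $m$-Kronecker quiver of dimension vector $(2,e)$, with $m\geq2$ and $e$ odd.
\end{thm}

This follows from a statement which does not involve quivers. A standard flip $X_{j-1}\dashrightarrow X_j$ replaces a projective bundle $A_j\to Z_j$ by a projective bundle $B_j\to Z_j$ of at least the same dimension. Blow-ups and standard flops are included. We call a chain of such flips \emph{transversal} if every fibre of $B_k\to Z_k$ meets each later centre $A_l$ in the expected codimension (Definition~\ref{def:transversal}).

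\begin{thm}\label{thm:main}
Let $X_0\dashrightarrow X_1\dashrightarrow\dots\dashrightarrow X_r$ be a transversal chain of standard flips with bases $Z_1,\dots,Z_r$.
\begin{enumerate}
\item If $X_0$ has a tilting bundle and every $Z_j$ has a tilting sheaf, then $X_r$ has a torsion-free tilting sheaf.
\item If $X_0$ has a full exceptional collection of vector bundles and every $Z_j$ has a full exceptional collection of sheaves, then $X_r$ has a full exceptional collection of sheaves.
\end{enumerate}
\end{thm}

The centres may intersect, and the number of flips is not bounded in terms of the dimension. A second application is the following.

\begin{thm}\label{thm:flag}
Let $G$ be a semisimple adjoint group and $G/P$ a flag variety. Let $\lambda\colon\Gm\to G$ have weights in $\{-1,0,1\}$ on $\mathrm{Lie}(G)$, and suppose that all simple factors of its centralizer are of type $A$. Then every nonempty GIT quotient of $G/P$ by $\lambda$, for a rational linearization of $\omega_{G/P}^{-1}$ without strictly semistable points, has a torsion-free tilting sheaf and a full exceptional collection of sheaves.
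\end{thm}

Examples are the quotients of $\mathrm{Gr}(e,V'\oplus V'')$ by the torus scaling $V'$, and the quotients of isotropic flag varieties of $V\oplus V^*$ by the Siegel cocharacter. Products of these with the diagonal action are also covered.

These results fall short of Schofield's conjecture. We do not show that our tilting sheaves can be chosen locally free, or chosen to contain the universal bundles. The method also does not give a tilting object on the unframed space $Y$.

\paragraph{Outline of the Proof.}
The flips decompose $\D^b(X_r)$ into $\D^b(X_0)$ and copies of the categories $\D^b(Z_j)$. Let $\Delta_t$ be a tilting object in the $t$-th component, and let $\nabla_t$ be its left mutation across the preceding components. Gluing gives a generator without positive self-extensions. It is built both from nonpositive shifts of the $\Delta_t$ and from nonnegative shifts of the $\nabla_t$. If all $\Delta_t$ lie in degrees $\geq0$ and all $\nabla_t$ in degrees $\leq0$, this generator is a sheaf, and hence is tilting.

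Serre duality gives these bounds on the variety $X_j$ where a component first appears. It remains to carry finitely many sheaves through the later flips so that they stay sheaves. Transversality shows that the composite Fourier--Mukai kernels are line bundles on ordinary fibre products, which excludes cohomology in negative degrees. Twisting by sufficiently ample line bundles between the flips excludes cohomology in positive degrees.

\paragraph{Structure of the article.}
Section~\ref{sec:quiver} fixes notation for quiver moduli and flips. Section~\ref{sec:X} constructs the chains needed for Theorems~\ref{thm:quiver} and~\ref{thm:flag} and proves that they are transversal. Section~\ref{sec:derived} proves Theorem~\ref{thm:main} and deduces the other two.

\paragraph{Related works.}
Tilting bundles were constructed on flag varieties of type $A$ by Kapranov \cite{Kapranov}, on quiver flag varieties by Craw \cite{Craw}, and on many linear GIT quotients by groups of rank two by Halpern-Leistner and Kemboi \cite{HLK}. Kawamata \cite{Kawamata} used chains of flips to construct full exceptional collections on toric varieties. The closest work to Theorem~\ref{thm:main} is \cite{Blowups}, on tilting bundles under blow-ups with smooth centres. Lin, Zhang and Zhang \cite{LZZ} obtain a full strong collection on a particular fourfold after a flip with disjoint centres.

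The gluing in Lemma~\ref{lem:glue} is not new. It is a form of the gluing of silting objects \cite{AI,LVY}, and the use of two dual filtrations goes back to Ringel \cite{Ringel}; see also \cite{Bez}. Our transversality condition is modelled on Morse--Bott theory \cite{AB}. Spaces of broken torus orbits in Grassmannians were studied by Thaddeus \cite{Thaddeus2}.

\section{Quiver Moduli Spaces}\label{sec:quiver}

\subsection{Classical Construction}

Let $Q$ be an acyclic quiver. Its category of representations is hereditary, with Euler form
\[
\langle\underline e,\underline f\rangle=\sum_ve_vf_v-\sum_{v\to w}e_vf_w .
\]
Fix a dimension vector $\underline d$ and a rational linear form $\theta$ with $\theta(\underline d)=0$. A representation $V$ of dimension vector $\underline d$ is \emph{semistable} if $\theta(V')\leq0$ for all subrepresentations $V'$. It is \emph{stable} if the inequality is strict for $0\neq V'\neq V$.

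When the two notions agree, the moduli space is a smooth projective GIT quotient \cite{King}, with tangent space $\Ext^1(V,V)$ at $V$. The \emph{canonical stability parameter} is
\[
\theta_\can(\underline e)=\langle\underline d,\underline e\rangle-\langle\underline e,\underline d\rangle .
\]

\subsection{Standard Flips}

Projective bundles parametrize lines.

\begin{definition}
Let $Z$ be a connected smooth projective variety, with vector bundles $N^+,N^-$ of ranks $a\geq b\geq1$. A \emph{standard flip} $X^-\dashrightarrow X^+$ with base $Z$ consists of smooth projective varieties $X^\pm$ and the following data:
\begin{itemize}
\item a subvariety $A=\PP(N^-)\subset X^-$ with normal bundle $N^+\otimes\OO(-1)$;
\item a subvariety $B=\PP(N^+)\subset X^+$ with normal bundle $N^-\otimes\OO(-1)$;
\item a common blow-up $W=\mathrm{Bl}_AX^-=\mathrm{Bl}_BX^+$ with exceptional divisor $A\times_ZB$.
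\end{itemize}
We write $p\colon W\to X^-$ and $q\colon W\to X^+$ for the projections.
\end{definition}

Thus $A$ has codimension $a$, the fibres of $B\to Z$ have dimension $a-1$, and
\begin{equation}\label{eq:dim}
\dim X^+=\dim Z+a+b-1 .
\end{equation}

We use the following case of variation of GIT \cite[(4.7), (4.8)]{Thaddeus}.

\begin{proposition}\label{prop:vgit}
Consider a wall between two projective GIT quotients $X^\pm$ of a smooth variety, with free actions on both semistable loci. Suppose that the closed strictly semistable orbits on the wall are parametrized by a connected smooth variety $Z$ and have stabilizer $\Gm$. Suppose that the nonzero weights on the normal spaces to these orbits are $\pm1$, with weight spaces forming vector bundles $N^\pm$ on $Z$ of ranks $a\geq b$.

If $b\geq1$, the wall-crossing is a standard flip with base $Z$. If $b=0$, then $X^-$ is empty and $X^+=\PP(N^+)$.
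\end{proposition}

\subsection{Transversal Chains}

Consider a chain of standard flips $X_0\dashrightarrow\dots\dashrightarrow X_r$. We attach the index $j$ to the data of $X_{j-1}\dashrightarrow X_j$. In particular, $X_{j-1}\setminus A_j$ is identified with $X_j\setminus B_j$. For $z\in Z_k$, let $B_{k,z}\cong\PP^{a_k-1}$ be the fibre of $B_k$.

\begin{definition}\label{def:transversal}
For $k<l$, a point of $X_k$ \emph{reaches} $A_l$ if its successive images avoid $A_{k+1},\dots,A_{l-1}$ and its image in $X_{l-1}$ lies in $A_l$. The chain is \emph{transversal} if
\begin{equation}\label{eq:T}
\dim\{x\in B_{k,z}\mid x\text{ reaches }A_l\}\leq a_k-1-a_l
\end{equation}
for all $1\leq k<l\leq r$ and all $z\in Z_k$. A negative bound means that the set is empty.
\end{definition}

It is convenient to put $B_0=X_0$, $Z_0=\mathrm{pt}$ and $a_0=\dim X_0+1$. Then \eqref{eq:T} holds automatically for $k=0$, since $A_l$ has codimension $a_l$.

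The following well-known observation will supply the tilting bundle on $X_0$.

\begin{lemma}\label{lem:bundle}
If $Z$ has a full strong exceptional collection of vector bundles, then so does every projective bundle $\pi\colon\PP(N)\to Z$.
\end{lemma}

\begin{proof}
Let $(T_u)$ be the collection and let $H=\OO(1)\otimes\pi^*L$, with $L$ ample. By \cite{Orlov}, the bundles $\pi^*T_u\otimes H^k$ with $0\leq k<\mathrm{rk}\,N$ form a full exceptional collection. The Ext groups from the block $k$ to the block $k+c$ are $\mathrm H^\bullet(Z,T_u^*\otimes T_v\otimes S^cN^*\otimes L^c)$. For $L$ sufficiently ample, all of them lie in degree zero.
\end{proof}

\section{The moduli space $X$}\label{sec:X}

\subsection{Geometric Constructions}

Let $Q$, $\underline d$ and $X$ be as in Theorem~\ref{thm:quiver}. We call the vertices $i\geq2$ the \emph{leaves}, and write dimension vectors as $(d_0,d_1,c)$ with $c=(c_2,\dots,c_s)$. The canonical parameter has weight $2n$ at the vertex $0$ and weight $-2m_i$ at the leaf $i$.

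Choose a rational $\theta$ with $\theta(\underline d)=0$, generic and sufficiently close to $\theta_\can$. It defines the same moduli space $X$ and has the following properties:
\begin{itemize}
\item its weight at $0$ is positive and its weights at the leaves are negative;
\item $\theta(\underline e)<0$ implies $\theta_\can(\underline e)\leq0$ for all $0\leq\underline e\leq\underline d$;
\item the numbers $\theta(1,1,c)$, for $0\leq c\leq e$, are nonzero and pairwise distinct.
\end{itemize}
For $t\geq0$, put
\[
\theta_t(d_0,d_1,c)=\theta(d_0,d_1,c)+t(2d_0-d_1).
\]
We let $t$ decrease from $+\infty$ to $0$.

\begin{proposition}\label{prop:chain}
The nonempty moduli spaces for the chambers on this ray form a chain of standard flips $X_0\dashrightarrow\dots\dashrightarrow X_r=X$. Every base $Z_j$ is a product of Grassmannians, and $X_0$ has a full strong exceptional collection of vector bundles.
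\end{proposition}

\begin{proof}
\textbf{Step 1.} \textit{The walls.}
A representation which vanishes at the vertex $1$ is semisimple, and $\theta_t$ is nonzero on each of its simple summands. Hence every stable factor of a $\theta_t$-semistable representation is nonzero at the vertex $1$. A strictly semistable representation therefore has exactly two stable factors $E$ and $F$, with dimension vectors
\[
\underline e=(1,1,c),\qquad \underline f=(0,1,e-c).
\]
This happens only for $t=-\theta(\underline e)$. So each wall has $t>0$ and determines $c$.

On this wall, a representation $F$ of dimension vector $\underline f$ is stable exactly when it is generated at the vertex $1$. Indeed, a nonzero quotient supported on the leaves destabilizes it. If there is no such quotient, every proper subrepresentation is supported on the leaves.

Similarly, $E$ is stable exactly when it is generated at the vertex $0$. It is destabilized by a nonzero quotient supported on the leaves, or by the simple subrepresentation at $0$. If it has neither, its proper subrepresentations are supported on the leaves or have dimension vector $(0,1,c)$, and $\theta_t$ is negative on the nonzero ones.

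Thus the pairs $(E,F)$ are parametrized by
\[
Z=\PP^{n-1}\times\prod_{i\geq2}\bigl(\mathrm{Gr}(c_i,m_i)\times\mathrm{Gr}(e_i-c_i,m_i)\bigr),
\]
which carries universal families.

\textbf{Step 2.} \textit{The flips.}
There are no nonzero morphisms between $E$ and $F$ in either direction. The stabilizer of $E\oplus F$ modulo scalars is therefore $\Gm$. It acts with weights $\pm1$ on
\[
N^+=\Ext^1(F,E),\qquad N^-=\Ext^1(E,F),
\]
and trivially on the rest of $\Ext^1(E\oplus F,E\oplus F)$. The ranks satisfy
\[
a-b=\langle\underline e,\underline f\rangle-\langle\underline f,\underline e\rangle=-\theta_\can(\underline e)\geq0,
\]
because $\theta(\underline e)=-t<0$. So Proposition~\ref{prop:vgit} applies.

As $t$ decreases across the wall, $\theta_t(\underline e)$ changes from positive to negative. The centre $A$ before the wall and the centre $B$ after it consist of the nonsplit extensions
\begin{equation}\label{eq:AB}
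A:\quad 0\to F\to V\to E\to0,\qquad\qquad B:\quad 0\to E\to V\to F\to0 .
\end{equation}

\textbf{Step 3.} \textit{The first model.}
If some wall has $b=0$, the first nonempty moduli space lies just after the last such wall. It is a projective bundle over a product of Grassmannians, so \cite{Kapranov} and Lemma~\ref{lem:bundle} apply.

Otherwise, $X_0$ is the moduli space for $t\gg0$. For such $t$, a representation is stable exactly when it is generated at the vertex $0$. Thus $X_0$ is a quiver flag variety, which has a full strong exceptional collection of vector bundles by \cite{Craw}.
\end{proof}

\begin{remark}\label{rem:kronecker}
Take $n=1$ and a single leaf, with $m\geq2$ and $e$ odd. Then $\theta_\can=(2,me-1,-2m)$. Its values on $(1,1,c)$ and $(0,1,c)$ are $m(e-2c)\pm1$, and both have the sign of $e-2c$. It is positive on $(1,0,0)$, and on $(0,2,c)$ and $(1,2,c)$ for $c<e$. It follows that a representation is semistable exactly when the framing vector is nonzero and the Kronecker representation is stable, and that it is then stable. Hence $X=\PP_Y(\mathcal U_1)$, where $\mathcal U_1$ is the universal bundle of rank two.
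\end{remark}

\subsection{Transversality}

\begin{proposition}\label{prop:transversal}
The chain of Proposition~\ref{prop:chain} is transversal.
\end{proposition}

\begin{proof}
Fix $z=(E,F)\in Z_k$, and let $V\in B_{k,z}=\PP(\Ext^1(F,E))$ reach $A_l$. Away from their centres, the flips do not change the representation. By \eqref{eq:AB}, we therefore have two exact sequences
\[
0\to E\to V\to F\to0,\qquad 0\to F'\to V\to E'\to0,
\]
with $(E',F')\in Z_l$. Consider the maps
\begin{equation}\label{eq:tangent}
\Ext^1(F,E)\longrightarrow\Ext^1(V,V)\longrightarrow\Ext^1(F',E').
\end{equation}
The image of the first is the tangent space to $B_{k,z}$. The second kills the tangent space to $A_l$, since the subrepresentation $F'$ deforms along $A_l$. The last space has dimension $a_l$. To prove \eqref{eq:T}, it is thus enough to show that the composite is surjective.

The composite is induced by the morphisms $E\to E'$ and $F'\to F$. The first is an isomorphism at the vertex $0$. Since $E'$ is generated at that vertex, $E\to E'$ is surjective, and hence is also an isomorphism at the vertex $1$. Its kernel $K=E\cap F'$ is therefore supported on the leaves. The leaves are sinks, so $K$ is projective.

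Put $I=F'/K\subset F$. The composite \eqref{eq:tangent} factors as
\[
\Ext^1(F,E)\to\Ext^1(F,E')\to\Ext^1(I,E')\to\Ext^1(F',E').
\]
The first two maps are surjective because $\Ext^2$ vanishes. The third is surjective because $\Ext^1(K,E')=0$.
\end{proof}

\subsection{Quotients of Flag Varieties}

\begin{proposition}\label{prop:flag}
Each quotient in Theorem~\ref{thm:flag} is the end of a transversal chain of standard flips in which $X_0$ and all $Z_j$ have full strong exceptional collections of vector bundles.
\end{proposition}

\begin{proof}
The fixed components of $\lambda$ are flag varieties of its centralizer, so they have such collections by \cite{Kapranov}. The normal weights are $\pm1$. Consequently every nontrivial finite subgroup of $\Gm$ has the same fixed locus as $\Gm$, and the action is free elsewhere.

For a fixed component $Z$, let $a(Z)$ and $b(Z)$ be the ranks of the positive and negative normal bundles. The weight of $\omega^{-1}_{G/P}$ on $Z$ is $\kappa(Z)=a(Z)-b(Z)$. Our linearization corresponds to a level $\tau$ different from all $\kappa(Z)$. The stable points are those whose limits at $0$ and $\infty$ lie in components $Z$ and $Z'$ with $\kappa(Z)>\tau>\kappa(Z')$. Replacing $\lambda$ by $\lambda^{-1}$ if necessary, we assume $\tau\geq0$.

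A small generic perturbation of the polarization preserves the quotient and gives distinct weights to distinct fixed components. To see the latter, suppose that all equivariant line bundles have equal weights at $wP$ and $w'P$, where $w,w'$ lie in the Weyl group. Then $w^{-1}\lambda-w'^{-1}\lambda$ lies in the coroot lattice of the Levi subgroup of $P$. Both cocharacters pair with its roots in $\{-1,0,1\}$, so they are conjugate under its Weyl group. Hence $wP$ and $w'P$ lie in the same fixed component.

Now lower the level from its maximum to $\tau$. Every component crossed has $\kappa(Z)>\tau\geq0$, and only the first has $b(Z)=0$. Proposition~\ref{prop:vgit} gives a chain of standard flips starting from a projective bundle over that first component, to which Lemma~\ref{lem:bundle} applies.

Let $S^+(z)$ be the attracting set of a point $z\in Z_k$, and let $S^-(Z_l)$ be the repelling set of $Z_l$. These are smooth \cite{BB}, of dimension $a_k$ and codimension $a_l$ respectively. The set in \eqref{eq:T} is $(S^+(z)\cap S^-(Z_l))/\Gm$. The variety $S^+(z)$ is preserved by the subgroup with Lie algebra $\mathfrak g_{>0}$, and $S^-(Z_l)$ by the subgroup with Lie algebra $\mathfrak g_{\leq0}$. Since $G$ acts transitively, their tangent spaces span at every common point. This proves \eqref{eq:T}.
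\end{proof}

\section{Derived Category}\label{sec:derived}

All functors in this section are derived. We write $\D^{\leq0}$ and $\D^{\geq0}$ for the standard t-structure. For a class of objects $\mathcal S$, we write $[\mathcal S]$ for its closure under extensions and direct summands.

For an admissible subcategory $\iota\colon\mathcal A\hookrightarrow\mathcal T$, the left and right mutations are defined by the triangles
\[
\iota\iota^!x\to x\to\mathrm L_{\mathcal A}x,\qquad \mathrm R_{\mathcal A}x\to x\to\iota\iota^*x .
\]

\subsection{Gluing}

An object $S$ is \emph{silting} if it generates the category as a thick subcategory and $\Hom(S,S[i])=0$ for $i>0$. In that case, by \cite[Proposition 2.23]{AI}, every object $M$ fits into a triangle
\begin{equation}\label{eq:weight}
M'\to M\to M'',\qquad M'\in[\,S[i]:i\leq-1\,],\quad M''\in[\,S[i]:i\geq0\,].
\end{equation}

\begin{lemma}\label{lem:glue}
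Let $\D^b(X)=\langle\mathcal A_0,\dots,\mathcal A_N\rangle$ be a semiorthogonal decomposition into admissible subcategories. Let $\Delta_t$ be a silting object of $\mathcal A_t$, and put $\nabla_t=\mathrm L_{\langle\mathcal A_0,\dots,\mathcal A_{t-1}\rangle}\Delta_t$. Then $\D^b(X)$ has a silting object belonging to both
\[
\mathcal X=[\,\Delta_t[i]:\text{all }t,\ i\leq0\,]\quad\text{and}\quad\mathcal Y=[\,\nabla_t[i]:\text{all }t,\ i\geq0\,].
\]
\end{lemma}

\begin{proof}
We have $\Hom^\bullet(\Delta_u,\nabla_t)=0$ for $u<t$ by the definition of mutation, and for $u>t$ by semiorthogonality. Moreover, $\Hom^\bullet(\Delta_t,\nabla_t)=\Hom^\bullet(\Delta_t,\Delta_t)$. Hence $\Hom^{>0}(\mathcal X,\mathcal Y)=0$, and it suffices to find a generator in $\mathcal X\cap\mathcal Y$.

We argue by induction, starting with $\Delta_0=\nabla_0$. Suppose that $S\in\mathcal X\cap\mathcal Y$ generates $\mathcal A=\langle\mathcal A_0,\dots,\mathcal A_{t-1}\rangle$. Take the mutation triangle $M\to\Delta_t\to\nabla_t$, and apply \eqref{eq:weight} to $M\in\mathcal A$. Let $S'$ be the cone of $M'\to\Delta_t$. The octahedral axiom gives triangles
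\[
\Delta_t\to S'\to M'[1],\qquad M''\to S'\to\nabla_t .
\]
The first shows that $S'\in\mathcal X$ and that $S\oplus S'$ generates $\langle\mathcal A,\mathcal A_t\rangle$. The second shows that $S'\in\mathcal Y$.
\end{proof}

\subsection{Mutations}

Consider one standard flip. Write $\iota\colon B\hookrightarrow X^+$ and $\pi\colon B\to Z$, and put
\[
\kappa=a-b,\qquad \Phi=q_*p^*,\qquad \Theta_k(G)=\iota_*(\pi^*G\otimes\OO(k)).
\]
By \cite[Theorem A]{BFR}, which extends \cite{BO}, the functors $\Phi$ and $\Theta_{-\kappa},\dots,\Theta_{-1}$ are fully faithful, and
\[
\D^b(X^+)=\langle\Theta_{-\kappa}\D^b(Z),\dots,\Theta_{-1}\D^b(Z),\Phi\D^b(X^-)\rangle .
\]
The line bundle $\omega_{X^+}|_B$ is $\OO(-\kappa)$ up to a pullback from $Z$. Moving the first $\kappa$ components to the right with the Serre functor gives
\begin{equation}\label{eq:sod}
\D^b(X^+)=\langle\Phi\D^b(X^-),\Theta_0\D^b(Z),\dots,\Theta_{\kappa-1}\D^b(Z)\rangle .
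\end{equation}

Call a sheaf on $X^+$ \emph{elementary} if it has the form $\Theta_l(G)$, with $l\in\mathbb Z$ and $G$ a coherent sheaf on $Z$. Put
\[
\mathcal E^{\leq d}=[\,C[-i]: C\text{ elementary},\ i\leq d\,].
\]

\begin{proposition}\label{prop:mutation}
Let $G$ be a coherent sheaf on $Z$ and let $0\leq k<\kappa$. The left mutation of $\Theta_k(G)$ across all preceding components of \eqref{eq:sod} belongs to $\mathcal E^{\leq-2b-k}$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \textit{Right mutation across $\Theta_l\D^b(Z)$ sends $\mathcal E^{\leq d}$ into $\mathcal E^{\leq d+1}$.}
The left adjoint of $\Theta_l$ is
\[
\Theta_l^*(x)=\pi_*\bigl(\iota^*x\otimes\OO(-l)\otimes\omega_\pi\bigr)[a-1].
\]
For an elementary sheaf $C=\Theta_{l'}(G')$, the complex $\iota^*C$ has cohomology sheaves
\[
\pi^*\bigl(G'\otimes\wedge^i(N^-)^*\bigr)\otimes\OO(l'+i)
\]
in degrees $-i\leq0$. Since $\pi$ has relative dimension $a-1$, it follows that $\Theta_l^*C\in\D^{\leq0}(Z)$. Filtering this complex by its cohomology sheaves gives $\Theta_l\Theta_l^*C\in\mathcal E^{\leq0}$. The claim now follows from the triangle defining right mutation.

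\textbf{Step 2.} \textit{Reduction to right mutations.}
Write \eqref{eq:sod} as $\langle\mathcal A,\mathcal B,\mathcal C\rangle$ with $\mathcal B=\Theta_k\D^b(Z)$. Let $\mathsf S$ and $\mathsf S_{\mathcal B}$ be the Serre functors of $\D^b(X^+)$ and $\mathcal B$. We claim that
\begin{equation}\label{eq:serre}
\mathrm L_{\mathcal A}x\cong\mathsf S\,\mathrm R_{\mathcal C}\,\mathsf S_{\mathcal B}^{-1}x\qquad\text{for }x\in\mathcal B.
\end{equation}
Put $y=\mathrm R_{\mathcal C}\mathsf S_{\mathcal B}^{-1}x$. This object is left orthogonal to both $\mathcal A$ and $\mathcal C$. Hence $\mathsf Sy$ is right orthogonal to both, and so lies in $\mathrm L_{\mathcal A}\mathcal B$. For $x'\in\mathcal B$, we have functorial isomorphisms
\[
\Hom(x',\mathsf Sy)=\Hom(y,x')^*=\Hom(\mathsf S_{\mathcal B}^{-1}x,x')^*=\Hom(x',x).
\]
Thus the component of $\mathsf Sy$ in $\mathcal B$ is $x$, which proves \eqref{eq:serre}.

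\textbf{Step 3.} \textit{The degree count.}
We have $\mathsf S_{\mathcal B}^{-1}\Theta_k(G)=\Theta_k(G\otimes\omega_Z^{-1})[-\dim Z]$. The category $\mathcal C$ consists of $\kappa-1-k$ components. Tensoring by $\omega_{X^+}$ preserves elementary sheaves. By Step 1 and \eqref{eq:serre}, the left mutation belongs to $\mathcal E^{\leq d}$ with
\[
d=\dim Z+(\kappa-1-k)-\dim X^+=-2b-k,
\]
where the last equality is \eqref{eq:dim}.
\end{proof}

\subsection{Composition of the Flips}

Fix a transversal chain. For $0\leq i\leq j\leq r$, form the scheme-theoretic fibre product
\[
\Gamma_{ij}=B_i\times_{X_i}W_{i+1}\times_{X_{i+1}}\dots\times_{X_{j-1}}W_j ,
\]
with $\Gamma_{ii}=B_i$. Let $h\colon\Gamma_{ij}\to Z_i$ and $g\colon\Gamma_{ij}\to X_j$ be the projections. We say that a point \emph{breaks at} $l$ if its coordinate in $W_l$ lies on the exceptional divisor.

\begin{lemma}\label{lem:broken}
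The scheme $\Gamma_{ij}$ is Cohen--Macaulay of pure dimension $\dim B_i$. The morphism $h$ is flat, and the points without breaks are dense. For $j>i$, the morphisms $\Gamma_{i,j-1}\to X_{j-1}$ and $W_j\to X_{j-1}$ are Tor-independent.
\end{lemma}

\begin{proof}
Fix $z\in Z_i$, and consider the points of $h^{-1}(z)$ which break exactly at $l_1<\dots<l_u$. To give such a point, we first choose a point of $B_{i,z}$ which reaches $A_{l_1}$. It determines a point $z_1\in Z_{l_1}$. Since the exceptional divisor is $A_{l_1}\times_{Z_{l_1}}B_{l_1}$, the next choice is a point of $B_{l_1,z_1}$ which reaches $A_{l_2}$. We continue in this way, and end with a point in a fibre of $B_{l_u}$. By \eqref{eq:T}, this locus has dimension at most
\[
(a_i-1-a_{l_1})+(a_{l_1}-1-a_{l_2})+\dots+(a_{l_u}-1)=a_i-1-u .
\]
So all fibres of $h$ have dimension at most $a_i-1$. It follows that $\dim\Gamma_{ij}\leq\dim B_i$, and that the locus with at least one break has dimension less than $\dim B_i$.

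We now use induction on $j$. The product $\Gamma_{i,j-1}\times W_j$ is Cohen--Macaulay of pure dimension $\dim B_i+\dim X_{j-1}$. Inside it, $\Gamma_{ij}$ is locally cut out by the $\dim X_{j-1}$ equations of the diagonal of $X_{j-1}$. The dimension bound shows that these form a regular sequence. This proves Tor-independence, and shows that $\Gamma_{ij}$ is Cohen--Macaulay of pure dimension $\dim B_i$. The points without breaks are then dense.

Finally, $h$ is a morphism from a Cohen--Macaulay scheme to a smooth variety with fibres of the expected dimension, so it is flat.
\end{proof}

Given line bundles $L_j$ on $X_{j-1}$, define the fully faithful functors
\[
\Phi_j'=\Phi_j\circ(-\otimes L_j),\qquad \Psi_{ij}=\Phi'_j\circ\dots\circ\Phi'_{i+1}\colon\D^b(X_i)\to\D^b(X_j).
\]

\begin{proposition}\label{prop:exact}
Let $\mathcal S_0$ be a finite set of vector bundles on $X_0$. For $i\geq1$, let $\mathcal S_i$ be a finite set of elementary sheaves for the flip $X_{i-1}\dashrightarrow X_i$. Then the $L_j$ can be chosen so that $\Psi_{ij}(C)$ is a sheaf for all $i\leq j$ and $C\in\mathcal S_i$. For $i=0$, this sheaf is torsion-free.
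\end{proposition}

\begin{proof}
\textbf{Step 1.} \textit{For every choice of the $L_j$, we have $\Psi_{ij}(C)\in\D^{\geq0}$.}
Regard $C$ as a sheaf on $B_i$. By Lemma~\ref{lem:broken}, base change applies at each stage of the composition. Together with the projection formula, it gives
\begin{equation}\label{eq:kernel}
\Psi_{ij}(C)\cong g_*(\widetilde C\otimes M),
\end{equation}
where $\widetilde C$ is the derived pullback of $C$ along $\Gamma_{ij}\to B_i$ and $M$ is a line bundle.

For $i=0$, the object $\widetilde C$ is a vector bundle. For $i\geq1$, it is a line bundle twist of $h^*G$ for a sheaf $G$ on $Z_i$, and this is a sheaf because $h$ is flat. In both cases \eqref{eq:kernel} lies in $\D^{\geq0}$.

\textbf{Step 2.} \textit{Choice of the $L_j$.}
Suppose that $L_1,\dots,L_{j-1}$ have been chosen so that the finitely many objects $C'=\Psi_{i,j-1}(C)$, with $i<j$ and $C\in\mathcal S_i$, are sheaves. Each $p_j^*C'$ is a bounded complex in $\D^{\leq0}$.

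The map $(p_j,q_j)$ is finite, so the pullback by $p_j$ of an ample line bundle is $q_j$-ample. By relative Serre vanishing, we can choose $L_j$ so ample that
\[
\mathrm R^{v}q_{j*}\bigl(\mathcal H^u(p_j^*C')\otimes p_j^*L_j\bigr)=0
\]
for all $v>0$, all $u$ and all these $C'$. Then $\Phi'_j(C')\in\D^{\leq0}$. By Step 1, it is a sheaf.

\textbf{Step 3.} \textit{Torsion-freeness.}
The scheme $\Gamma_{0j}$ has no embedded points. Its dense open subscheme of points without breaks is mapped by $g$ isomorphically onto an open subscheme of $X_j$. Hence the direct image of a vector bundle on $\Gamma_{0j}$ is torsion-free.
\end{proof}

\subsection{Construction of the Tilting Sheaf}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The functors $\Phi_j'$ and $\Phi_j$ have the same image. For any choice of the $L_j$, iterating \eqref{eq:sod} therefore gives a semiorthogonal decomposition of $\D^b(X_r)$ with components
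\begin{equation}\label{eq:total}
\Psi_{0r}\D^b(X_0),\qquad \Psi_{jr}\Theta_{j,k}\D^b(Z_j)\quad(1\leq j\leq r,\ 0\leq k<\kappa_j).
\end{equation}
The pairs $(j,k)$ are ordered lexicographically.

For the second assertion, apply Proposition~\ref{prop:exact} to the collection on $X_0$ and to the images under the $\Theta_{j,k}$ of the collections on the $Z_j$. Then \eqref{eq:total} gives a full exceptional collection of sheaves.

For the first assertion, let $T_0$ be a tilting bundle on $X_0$ and let $T_j$ be a tilting sheaf on $Z_j$. Let $P_{j,k}\in\D^b(X_j)$ be the left mutation of $\Theta_{j,k}(T_j)$ across the preceding components of \eqref{eq:sod}. It does not depend on the line bundles $L_1,\dots,L_r$. Since $b_j\geq1$, Proposition~\ref{prop:mutation} shows that $P_{j,k}$ is obtained by extensions and direct summands from finitely many objects $C[i]$, with $C$ elementary and $i\geq2$.

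Let $\mathcal S_j$ consist of all these sheaves $C$ and of the sheaves $\Theta_{j,k}(T_j)$. Let $\mathcal S_0=\{T_0\}$. Choose the $L_j$ by Proposition~\ref{prop:exact}. In the components \eqref{eq:total}, take the silting objects
\[
\Delta_0=\Psi_{0r}(T_0),\qquad \Delta_{j,k}=\Psi_{jr}\Theta_{j,k}(T_j)[-1].
\]
All components preceding the one indexed by $(j,k)$ lie in the image of the fully faithful functor $\Psi_{jr}$. So the left mutations are
\[
\nabla_0=\Delta_0,\qquad \nabla_{j,k}=\Psi_{jr}(P_{j,k})[-1].
\]
By our choice of the $L_j$, the object $\Delta_0$ is a torsion-free sheaf, each $\Delta_{j,k}$ is a sheaf placed in degree $1$, and each $\nabla_{j,k}$ lies in $\D^{\leq-1}$.

Lemma~\ref{lem:glue} gives a silting object $T\in\mathcal X\cap\mathcal Y$. We have $\mathcal X\subset\D^{\geq0}$ and $\mathcal Y\subset\D^{\leq0}$, so $T$ is a sheaf, and hence a tilting sheaf.

If $C$ is a torsion sheaf, then $\Hom(C,\Delta_0[i])=0$ and $\Hom(C,\Delta_{j,k}[i])=0$ for all $i\leq0$. Therefore $\Hom(C,\mathcal X)=0$, and $T$ is torsion-free.
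\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:quiver} and~\ref{thm:flag}]
By Propositions~\ref{prop:chain} and~\ref{prop:transversal}, the quiver moduli space $X$ is the end of a transversal chain. Its first model has a full strong exceptional collection of vector bundles, and so do its bases by \cite{Kapranov}. Both parts of Theorem~\ref{thm:main} apply. Remark~\ref{rem:kronecker} gives the statement about $\PP_Y(\mathcal U_1)$. For the quotients of flag varieties, use Proposition~\ref{prop:flag} instead.
\end{proof}

\end{document}
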